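\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection}{1em}{}[]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\LL}{\mathbb L}\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}\newcommand{\cR}{\mathcal R}\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}\newcommand{\cP}{\mathcal P}\newcommand{\fm}{\mathfrak m}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pol}{Pol}\DeclareMathOperator{\Exp}{Exp}
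\DeclareMathOperator{\Osc}{Osc}\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\grad}{grad}\DeclareMathOperator{\Spec}{Spec}

\title{The monodromy conjecture for Calabi--Yau hypersurfaces and for isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the monodromy conjecture of Halle and Nicaise for Calabi--Yau hypersurfaces over $\C((t))$ lies between the two forms of the conjecture of Denef and Loeser for isolated singularities: it follows from the strong form and it implies the ordinary one. Moreover, the two conjectures become equivalent when both are stated in terms of exponents of periods. The implication from local to global holds in every dimension, for weighted hypersurfaces as well, and with no assumption on the degeneration.
\end{abstract}

\section*{Introduction}

Two open problems go by the name of motivic monodromy conjecture. The local one, due to Denef and Loeser \cite{DL} after Igusa, concerns the zeta function $Z_F(T)$ of a hypersurface singularity. In its ordinary form it predicts that every pole gives an eigenvalue of the Milnor monodromy. In its strong form it predicts that every pole gives a root of the Bernstein--Sato polynomial $b_F$. Both forms are open, even for isolated singularities; see \cite{BSZ,DY,Est} for recent progress.

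The global problem was raised by Halle and Nicaise \cite{HN1,HN2}. Let $K=\C((t))$ and let $X$ be a Calabi--Yau variety over $K$, that is, a smooth, proper, geometrically connected variety with trivial canonical bundle. Given a volume form $\omega$, the zeta function $Z_{X,\omega}(T)$ collects the motivic integrals of $\omega$ over the finite extensions of $K$.

\begin{conjecture*}[Global monodromy conjecture]
For every pole $q$ of $Z_{X,\omega}(T)$, the number $e^{2\pi iq}$ is an eigenvalue of the monodromy on the cohomology of $X$.
\end{conjecture*}

This is known for abelian varieties \cite{HN1}, for varieties with an equivariant Kulikov model \cite{HN2}, for some classes of K3 surfaces \cite{Jas,Ove} and for Lefschetz degenerations \cite{LN}. Pagano \cite{Pag} studied its passage from a surface to the Hilbert schemes of points. The local and the global problem have been regarded as analogous but separate: see \cite[Ch.~2]{Jas}, where it is stressed that there is no direct implication either way.

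We prove that there are implications both ways. The precise statement is Theorem~\ref{thm:main}.

\begin{theorem*}
\begin{enumerate}
\item The strong monodromy conjecture for isolated hypersurface singularities implies the global conjecture for every Calabi--Yau variety birational to a quasi-smooth anticanonical hypersurface in a weighted projective space.
\item The global conjecture for smooth Calabi--Yau hypersurfaces in projective spaces implies the ordinary monodromy conjecture for isolated hypersurface singularities.
\item The two conjectures are equivalent, for these classes, when they are refined as follows: up to adding a natural number, every pole is an exponent of a period, respectively the opposite of a root of $b_F$.
\end{enumerate}
\end{theorem*}

\begin{proof}[Sketch of the proof]
The main point is the first one. Let $X$ be defined by $f(x,t)=0$. The special fibre can have arbitrary singularities, so a pole of $Z_{X,\omega}$ need not come from a single point, and local eigenvalues can disappear in the cohomology of $X$. We therefore concentrate the whole family at one point, by means of the isolated singularities
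$$F_A=f(x,t)+h(y,t)+g(x,y)+t^A .$$
Here $A$ is a large prime, $g$ is a general polynomial of high degree and $h$ is an explicit binomial. The role of $h$ is to undo the average over the angular component of $t$ which is built into $Z_{F_A}$.

By a motivic stationary phase computation, a pole $q$ of $Z_{X,\omega}$ produces a pole $\gamma+(q+1+\beta)/A$ of $Z_{F_A}$, with explicit constants $\gamma$ and $\beta$. Next, we construct all but boundedly many of the formal oscillatory integrals of $F_A$ from the periods of $f+h$. A Galois argument shows that the missing ones have no exponent with $A$ in the denominator. Among the constructed ones, only the periods of $\omega$ give exponents close to $\gamma$. So $q$ is an exponent of $\omega$.

For the opposite direction we place $F+u_1v_1+\dots+u_rv_r$ on a Calabi--Yau hypersurface, and recover $Z_F$ from two consecutive values of $r$.
\end{proof}

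Both constructions are unconditional, but we do not prove either conjecture. As in \cite{Pag}, we forget the $\widehat\mu$-action on the coefficients. Along the way we show that the conjectures do not change when the elements $\LL^r-1$ are inverted (Lemma~\ref{lem:loc}).

Several ingredients are classical. Series of singularities of the form $G+t^A$ go back to Iomdin \cite{Iom}; their monodromy and spectrum were computed by Siersma \cite{Sie} and Saito \cite{Sai}, and related zeta functions are studied in \cite{AGGL}. The use of oscillatory integrals is due to Igusa \cite{Igu} and, in the motivic setting, to Denef and Loeser \cite{DL2}. The second construction extends the computations for nodes in \cite{HN2,LN}.

\subsection*{Organization of the paper}

In \S\ref{s:conj} we define poles and exponents and state the theorem. In \S\ref{s:osc} we recall motivic oscillatory integrals. In \S\ref{s:series} we attach a series of isolated singularities to a weighted homogeneous family, and study its poles and exponents. We apply this to Calabi--Yau hypersurfaces in \S\ref{s:CY}. The opposite construction is in \S\ref{s:back}, and the proof is completed in \S\ref{s:proof}.

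\section{The monodromy conjectures}\label{s:conj}

Throughout, $R=\C[[t]]$, $K=\C((t))$ and $0\in\N$.

\subsection{Poles}

\subsubsection{} Let $\cM=K_0(\mathrm{Var}_\C)[\LL^{-1}]$. Let $\cR$ be any commutative $\cM$-algebra, for instance $\cM$, its completion, or the target of the Hodge--Deligne polynomial. Put $\cR_\loc=\cR[(\LL^r-1)^{-1}:r\geq1]$. We identify a series in $\cR[[T]]$ with its sequence of coefficients.

\begin{definition}
Let $S\subseteq\Q$. A series \emph{has poles in $S$} if it belongs to
$$\cR\big[T,\ (1-\LL^{-qN}T^N)^{-1}:\ q\in S,\ N\geq1,\ qN\in\Z\big].$$
It is \emph{rational} if it has poles in $\Q$.
\end{definition}

This is the sign convention of \cite{Pag}; the poles of \cite{DL,HN2} are the numbers $-q$.

\subsubsection{}\label{p:rules} Let $\sigma$ be the shift on sequences. Then $a=(a_m)$ has poles in $S$ if and only if a product of operators $\sigma^N-\LL^{-qN}$, with $q\in S$, annihilates it from some index on. We may use the same $N$ in all factors, and replace $N$ by a multiple. The following rules result.
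\begin{enumerate}
\item[(a)] Sequences with poles in $S$ form an $\cR$-module, stable under shifts and under changes of finitely many terms.
\item[(b)] If $a$ has poles in $S$ and $A\geq1$, $s$, $c$ are integers, then $(\LL^{cj}a_{Aj+s})_j$ has poles in $AS-c$.
\item[(c)] If $(a_{Aj+s})_j$ has poles in $AS$ for every $s$, then $a$ has poles in $S$.
\item[(d)] If $(a_{m+1}-\LL^{-c}a_m)_m$ has poles in $S$, then $a$ has poles in $S\cup\{c\}$.
\end{enumerate}
Over $\cR_\loc$, operators with different values of $q$ are comaximal. Hence for a rational $a$ there is a smallest set $S$ such that the image of $a$ in $\cR_\loc$ has poles in $S$. We denote this finite set by $\Pol(a)$.

\begin{lemma}\label{lem:loc}
Let $a$ be rational over $\cR$ and let $S\neq\emptyset$. Then $a$ has poles in $S$ if and only if $\Pol(a)\subseteq S$.
\end{lemma}

\begin{proof}
Suppose that $\Pol(a)\subseteq S$. After applying operators with $q\in S$, we may assume that $a_m$ vanishes in $\cR_\loc$ for large $m$. The sequence is eventually annihilated by some $P=\prod_{i=1}^l(\sigma^N-\LL^{-q_iN})$. Its late terms are thus linear combinations of finitely many of them, so they are all killed by one element $(\LL^r-1)^k$. Choose $q\in S$, and enlarge $N$ so that $r$ divides $qN$ and all $q_iN$. Then $P\equiv(\sigma^N-\LL^{-qN})^l$ modulo $\LL^r-1$. Hence $(\sigma^N-\LL^{-qN})^{lk}$ eventually annihilates $a$. The converse is clear.
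\end{proof}

\subsection{Calabi--Yau varieties}

\subsubsection{} Let $(X,\omega)$ be a Calabi--Yau variety of dimension $n\geq1$ over $K$ with a volume form. Put $\int_X\omega=\sum_C[C]\LL^{-\ord_C\omega}$, where $C$ runs over the components of the special fibre of a weak N\'eron model. Let $X(j)=X\times_KK(t^{1/j})$ and
$$v_j=\int_{X(j)}\omega,\qquad Z_{X,\omega}(T)=\sum_{j\geq1}v_jT^j .$$
This series is rational \cite{NS}.

\subsubsection{} Let $H$ be a finite-dimensional connection over $K$ which is regular, with rational exponents. A \emph{period} of $H$ is a $K$-linear map
$$P\colon H\to\bigcup_r\C((t^{1/r}))[\log t]$$
commuting with $d/dt$. The periods form a complex vector space of dimension $\dim_KH$. We say that $t^\beta$ \emph{occurs} in a series if some $t^\beta(\log t)^l$ has a non-zero coefficient. For $\xi\in H$ we put
$$\Exp(\xi)=\{\beta+i:\ i\in\N,\ t^\beta\text{ occurs in }P(\xi)\text{ for some period }P\}.$$

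Gauss--Manin connections are of this kind \cite{Kat}. We write $\Exp(X,\omega)$ for the set attached to $[\omega]\in H^n_{\mathrm{dR}}(X/K)$. It is non-empty, because $[\omega]\neq0$. If $q\in\Exp(X,\omega)$, then $e^{2\pi iq}$ is a monodromy eigenvalue in degree $n$, by the comparison between the residue of the connection and the monodromy (see \cite[\S3.3]{HN2}). Multiplying $\omega$ by $c\in K^\times$ translates both $\Pol(Z_{X,\omega})$ and $\Exp(X,\omega)$ by $\ord_tc$.

\begin{definition}
We say that $X$ is \emph{of hypersurface type} if it is birational to $\{f=0\}\subset\PP_K(w_0,\dots,w_{n+1})$, where $\gcd(w_i)=1$, the polynomial $f$ is weighted homogeneous of degree $d=\sum w_i$, and its only critical point is the origin.
\end{definition}

Examples are quartic surfaces, quintic threefolds, Calabi--Yau double covers of $\PP^n$, and crepant resolutions of quasi-smooth anticanonical hypersurfaces.

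\subsection{Isolated singularities}

\subsubsection{} Let $F(z_1,\dots,z_\ell)$ be a polynomial with $F(0)=0$. We write arcs as power series in $\varpi$, denote by $\fm\subset\cO$ the arcs of the affine line based at $0$ and all arcs, and normalize $\vol(\cO)=1$. The naive local motivic zeta function is
$$Z_F(T)=\sum_{m\geq1}\vol\{z\in\fm^\ell:\ord F(z)=m\}\,T^m .$$
It has poles in $\Q_{>0}$ \cite{DL}.

Suppose that $0$ is an isolated critical point, with Milnor number $\mu(F)$. By finite determinacy we may then allow $F$ to be a formal power series. With $b_F$ the local Bernstein--Sato polynomial, put
$$\Exp(F)=\{p+i:\ i\in\N,\ b_F(-p)=0\}.$$
This set contains the positive integers. Up to sign, it is the set in which Bernstein's argument places the poles of the archimedean zeta function.

\subsubsection{} For $p\in\Q/\Z$, let $\Osc_p(F)$ be the space of $\C$-linear maps
$$\Phi\colon\C[[z]]\to\lambda^{-p'}\C[[\lambda^{-1}]][\log\lambda]\qquad(\text{for some }p'\equiv p)$$
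such that
\begin{equation}\label{eq:osc}
\Phi(\partial_i\phi)=\lambda\,\Phi(\phi\,\partial_iF),\qquad\partial_\lambda\Phi(\phi)=-\Phi(F\phi).
\end{equation}
These are the formal versions of $\phi\mapsto\int e^{-\lambda F}\phi\,dz$. Equivalently, they are the solutions of the connection on the formal Brieskorn lattice $\Omega^\ell/dF\wedge d\Omega^{\ell-2}$, which is free of rank $\mu(F)$ over $\C[[\lambda^{-1}]]$. We use the following classical results \cite{Mal1,Mal2,SS}.

\begin{theorem}\label{thm:mal}
\begin{enumerate}
\item The dimension of $\Osc_p(F)$ is the multiplicity of $e^{2\pi ip}$ in the characteristic polynomial of the monodromy on vanishing cohomology. This polynomial has integer coefficients and degree $\mu(F)$.
\item For $p\in\Q\setminus\Z$ the following are equivalent:
\begin{itemize}
\item $p\in\Exp(F)$;
\item for some $i\in\N$, $\lambda^{-(p-i)}$ occurs in a value of an element of $\Osc_p(F)$;
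\item for some $i\in\N$, $t^{p-i-1}$ occurs in the integral of a form $\phi\,dz/dF$ over a flat family of vanishing cycles in $\{F=t\}$.
\end{itemize}
\item The singularity $F+uv$ has the same monodromy as $F$, and $\Exp(F+uv)\setminus\Z=(\Exp(F)\setminus\Z)+1$.
\end{enumerate}
\end{theorem}

\subsection{Statement of the theorem}

\subsubsection{} Fix $\cR$. In the following assertions $F$ runs over all isolated hypersurface singularities, and $X$ over all smooth hypersurfaces of degree $n+2$ in $\PP^{n+1}_K$, in all dimensions.
\begin{itemize}
\item[(S)] $Z_F$ has poles in $\{p:b_F(-p)=0\}$.
\item[(B)] $Z_F$ has poles in $\Exp(F)$.
\item[(M)] $Z_F$ has poles in $\Z\cup\{p:e^{2\pi ip}\text{ is a monodromy eigenvalue of }F\}$.
\item[(P)] $Z_{X,\omega}$ has poles in $\Exp(X,\omega)$.
\item[(G)] $Z_{X,\omega}$ has poles in $\{q:e^{2\pi iq}\text{ is a monodromy eigenvalue of }X\}$.
\end{itemize}
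Thus (S) and (M) are the strong and the ordinary local conjecture, and (G) is the global one. Let (P$'$) and (G$'$) be the assertions (P) and (G) for all Calabi--Yau varieties of hypersurface type.

\begin{theorem}\label{thm:main}
For every $\cM$-algebra $\cR$,
$$\mathrm{(S)}\Rightarrow\mathrm{(B)}\Leftrightarrow\mathrm{(P)}\Leftrightarrow\mathrm{(P')}\Rightarrow\mathrm{(G')}\Rightarrow\mathrm{(G)}\Rightarrow\mathrm{(M)}.$$
\end{theorem}

\section{Motivic oscillatory integrals}\label{s:osc}

\subsection{Rules of computation}

\subsubsection{} We use the Grothendieck ring of varieties with exponentials \cite[\S1.1]{CLL}, with $\LL$ and all $\LL^r-1$ inverted. It contains $\cM_\loc$. Let $B$ be a bounded set of $\ell$-tuples of Laurent series in $\varpi$, and let $\Psi$ be a function on $B$. Suppose that $B$ and the coefficient $\mathrm{res}\,\Psi$ of $\varpi^{-1}$ are described algebraically in terms of the truncation modulo $\varpi^k$. Then
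$$\int_B\psi(\Psi)\,dz=\LL^{-k\ell}\,[B\bmod\varpi^k,\ \mathrm{res}\,\Psi].$$

These integrals satisfy Fubini's theorem and are invariant under algebraic automorphisms of the truncations. An identity between integrals depending on a point of a variety can be checked at each scheme-theoretic point. So parameters may be treated as elements of $\kappa((\varpi))$, for a field $\kappa\supseteq\C$. Finally $\int_\cO\psi(az)\,dz$ is $1$ if $a\in\cO$, and $0$ otherwise. In particular
\begin{equation}\label{eq:units}
\int_{1+\fm}\psi(av)\,dv=0\qquad\text{if }\ord a\leq-2 .
\end{equation}

\begin{lemma}\label{lem:phase}
Let $B\subseteq\cO^\ell$ be a constructible union of cosets modulo $\varpi^{c+1}$. Let $\Psi$ be a polynomial or power series with integral coefficients, convergent on $B$, with $\ord\grad\Psi\leq c$ on $B$. If $\ord\tau=-m$ and $m\geq2c+2$, then $\int_B\psi(\tau\Psi)=0$.
\end{lemma}

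\begin{proof}
Translation by $\varpi^{m-c-1}v$, with $v\in\cO^\ell$, preserves $B$. By Taylor's formula it multiplies the integrand by $\psi(\tau\varpi^{m-c-1}v\cdot\grad\Psi)$. The integral of this factor over $v$ is $0$.
\end{proof}

\subsection{Relation with the zeta function}

\subsubsection{} Let $\eta_m=\vol\{z\in\fm^\ell:\ord F\geq m\}$. Integrating first over $u\in\cO^\times=\cO\setminus\fm$ gives
\begin{equation}\label{eq:E}
E_F(m):=\int_{\cO^\times}\int_{\fm^\ell}\psi(u\varpi^{-m}F)\,dz\,du=\eta_m-\LL^{-1}\eta_{m-1}.
\end{equation}
The coefficients of $Z_F$ are $\eta_m-\eta_{m+1}$. By \S\ref{p:rules},
\begin{equation}\label{eq:EZ}
\Pol(E_F)\subseteq\Pol(Z_F)\cup\{0\},\qquad\Pol(Z_F)\subseteq\Pol(E_F)\cup\{1\}.
\end{equation}

\section{The singularities attached to a homogeneous family}\label{s:series}

\subsection{Construction}

\subsubsection{} Let $W\in R[z_1,\dots,z_\ell]$ be weighted homogeneous of degree $\delta$, for positive integer weights $w_i$. Assume that its critical locus over $K$ is the origin, with Milnor number $\mu$. Put $\gamma=\sum w_i/\delta$. Fix an integer $\theta\geq2$ divisible by all $w_i$. For general $c_i\in\C$ put
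$$g=\sum_ic_iz_i^{\theta\delta/w_i},\qquad G=W+g,\qquad F_A=G+t^A\in\C[[z,t]].$$

\begin{lemma}\label{lem:milnor}
The critical locus of $G$ in $\Spec\C[[z,t]]$ is the $t$-axis. For large $A$ the singularity $F_A$ is isolated, and $\mu(F_A)=(A-1)\mu+\mu_0$ with $\mu_0$ independent of $A$.
\end{lemma}

\begin{proof}
By Bertini's theorem, the special and the generic fibre of $\{G=0\}\to\Spec R$ are smooth away from $z=0$. The first fact shows that $\Gamma=V(\partial_{z_1}G,\dots,\partial_{z_\ell}G)$ is a complete intersection curve, finite and flat over $R$. The critical locus of $G$ lies in $\Gamma\cap\{G=0\}$, so the second fact shows that it is the $t$-axis.

The number $\mu(F_A)$ is the intersection number of $\Gamma$ with $\partial_tG+At^{A-1}=0$. The $t$-axis has multiplicity $\mu$ in $\Gamma$, because $g$ has higher degree than $W$. It contributes $(A-1)\mu$. On the other branches $\partial_tG\neq0$, so their contribution is constant for large $A$.
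\end{proof}

\subsection{The poles}

\subsubsection{} We now let $t$ vary in $\fm$. Put $B_k=\prod_i\varpi^{kw_i}\cO$ and
$$I_W(\tau,t)=\int_{B_0}\psi(\tau W(z,t))\,dz,\qquad
\Theta(m,j)=\int_{\cO^\times}\int_{\ord t=j}I_W(u\varpi^{-m},t)\,dt\,du .$$
By homogeneity $I_W(v^\delta\tau,t)=I_W(\tau,t)$ for $v\in\cO^\times$. In particular $I_W$ does not change when $\tau$ is multiplied by an element of $1+\fm$.

\begin{lemma}\label{lem:stat}
There is an integer $C$ such that, for $j\geq1$ and $\ord\tau=-m$ with $m\geq Cj$:
\begin{enumerate}
\item $I_W(\varpi^{-\delta}\tau,t)=\LL^{-\gamma\delta}I_W(\tau,t)$ if $\ord t=j$;
\item for $A\geq C$ and $\varepsilon\in\{0,1\}$,
$$\int_{\ord t=j}\int_{\fm^\ell}\psi\big(\tau(G+\varepsilon t^A)\big)\,dz\,dt=\int_{\ord t=j}\psi(\tau\varepsilon t^A)\,I_W(\tau,t)\,dt .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a\geq1$ such that all $t^az_i^a$ lie in the ideal $(\partial_zW)$ of $R[z]$, and all $z_i^a$ lie in the ideal $(\partial_zG,\partial_tG)$ of $\C[[z,t]]$. Put
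$$w=\max w_i,\quad C_0=a(1+w),\quad C_1=aw(C_0+1),\quad k_0=C_0j+1 .$$
For $\ord t=j$ we get
\begin{equation}\label{eq:grad}
\ord\grad_zW\leq C_0j\ \text{ on }B_0\setminus B_1,\qquad
\ord\grad_{z,t}G\leq C_1j\ \text{ on }\fm^\ell\setminus B_{k_0}.
\end{equation}
We take $C\geq2C_1+2$, large in terms of $C_0$ and $\delta$.

The substitution $z_i\mapsto\varpi^{kw_i}z_i$ identifies $B_0\setminus B_1$ with $B_k\setminus B_{k+1}$. It turns $W$ into $\varpi^{k\delta}W$, and $G$ into $\varpi^{k\delta}(W+\varpi^{k(\theta-1)\delta}g)$. Suppose that $m-k\delta\geq2C_0j+2$. By Lemma~\ref{lem:phase}, the integral of $\psi(\tau W)$ over $B_k\setminus B_{k+1}$ vanishes. So does that of $\psi(\tau G)$ if $k\geq k_0$. The case $k=0$, applied to $\varpi^{-\delta}\tau$, gives (1).

Let $k_1$ be the least $k$ with $m-k\delta<2C_0j+2$. For large $C$ we have $k_1\geq k_0$ and $2\delta k_1\geq m$. So $\tau g$ is integral on $B_{k_1}$, and
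$$\int_{B_{k_0}}\psi(\tau G)=\int_{B_{k_1}}\psi(\tau G)=\int_{B_{k_1}}\psi(\tau W)=I_W(\tau,t).$$
On the remaining region $\{\ord t=j,\ z\in\fm^\ell\setminus B_{k_0}\}$, the second bound of \eqref{eq:grad} also holds for $G+\varepsilon t^A$. Lemma~\ref{lem:phase}, in the variables $(z,t)$, shows that this region contributes $0$. This proves (2).
\end{proof}

\begin{proposition}\label{prop:poles}
There is a finite set $\Sigma\subset\Q$ with the following property. For all large $A$ and for $2\leq s\leq\delta+1$, the sequence $(\Theta(Aj+s,j))_j$ lies in $\cM_\loc$, is rational, and its set $\Pol$ is contained in $A\cdot(\Pol(Z_{F_A})\cup\Sigma)$.
\end{proposition}

\begin{proof}
We first check that $E_G$ is rational, although $G$ is only a formal series. Let $W'$ be the truncation of $W$ modulo $t^{C+\delta}$ and let $G'=W'+g$. The bounds \eqref{eq:grad} hold for $W'$ and $G'$, hence so does Lemma~\ref{lem:stat}, with the same $C$. The integrands of $E_G(m)$ and $E_{G'}(m)$ agree where $(C+\delta)\ord t\geq m$. Any other value $j$ of $\ord t$ contributes $\Theta(m,j)$, respectively its analogue for $W'$. By Lemma~\ref{lem:stat}(1), both are determined by their values for $Cj\leq m<Cj+\delta$, where they agree. So $E_G=E_{G'}$, and $G'$ is a polynomial. Put $\Sigma=\Pol(E_G)\cup\{0\}$.

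Let $A\geq\max(C,2\delta+1)$ and $m\not\equiv1\pmod A$. The integrands of $E_G(m)$ and $E_{F_A}(m)$ agree where $A\ord t\geq m$. If $Aj<m$, then $Aj\leq m-2$, and Lemma~\ref{lem:stat}(2) applies. The region $\ord t=j$ contributes $\Theta(m,j)$ to $E_G(m)$. It contributes $0$ to $E_{F_A}(m)$, by \eqref{eq:units} and the invariance of $I_W$ under $1+\fm$. Therefore
$$\Delta(m):=E_G(m)-E_{F_A}(m)=\sum_{1\leq j<m/A}\Theta(m,j).$$
Neither $Aj+s$ nor $Aj+s-2\delta$ is congruent to $1$ modulo $A$, and the corresponding sums end at $j$ and at $j-1$. By Lemma~\ref{lem:stat}(1),
$$\Theta(Aj+s,j)=\Delta(Aj+s)-\LL^{-2\gamma\delta}\Delta(Aj+s-2\delta).$$
We conclude by \eqref{eq:EZ} and \S\ref{p:rules}.
\end{proof}

\subsection{The exponents}

\subsubsection{} Consider the connection
$$\cH_W=\Omega^\ell_{K[z]/K}\big/(d-dW\wedge)\,\Omega^{\ell-1}_{K[z]/K},\qquad
\nabla[\phi\,dz]=[(\partial_t\phi-\phi\,\partial_tW)\,dz].$$
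Give $z_i$ and $dz_i$ the degree $w_i/\delta$, so that $W$ has degree $1$ and $dz$ has degree $\gamma$. Then $\cH_W$ is the direct sum of subconnections $\cH_\alpha$, indexed by $\alpha\in\frac1\delta\Z/\Z$.

Sending a form $\phi\,dz$ of degree $\alpha$ to $\Gamma(\alpha)\,\phi\,dz/dW$ identifies $\cH_W$ with the Gauss--Manin connection on the reduced cohomology of $\{W=1\}$ (see \cite[Ch.~6]{Dim}). So $\cH_W$ has rank $\mu$ and is regular, with rational exponents. Its periods take values in $\C((t^{1/r}))[\log t]$ for a fixed $r$.

\begin{proposition}\label{prop:exp}
Let $b\in\Q$ be non-zero. For all large primes $A$, if $\gamma+b/A\in\Exp(F_A)$, then $b-1\in\Exp([dz])$.
\end{proposition}

\begin{proof}
We assume that $A$ divides neither $r\delta$ nor the numerator or denominator of $b$. Call a rational number \emph{marked} if $A$ divides its denominator.

\emph{Step 1: integration in $z$.} Let $P$ be a period of $\cH_W$. For $\phi\in R[z]$ with $\phi\,dz$ of degree $\alpha$, put $Q(\phi)=\lambda^{-\alpha}P[\phi\,dz]$. Extend $Q$ termwise, and for $\phi\in\C[[z,t]]$ put
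$$\widetilde P(\phi)=\sum_{k\geq0}\frac{(-\lambda)^k}{k!}\,Q(g^k\phi)=\sum_{c\in\gamma+\frac1\delta\N}\lambda^{-c}P_c(\phi).$$
A component of $g^k\phi\,dz$ of degree $\alpha\geq\gamma+k\theta$ contributes to $c=\alpha-k$. Thus each $P_c(\phi)$ is a finite sum, involving only degrees $\alpha\leq2c$. Moreover
\begin{equation}\label{eq:lead}
P_\gamma(\phi)=\phi(0,t)\,P[dz].
\end{equation}
The definition of $\cH_W$ and Euler's relation $[W\phi\,dz]=\alpha[\phi\,dz]$ give the following identities for $Q$ and $W$. Since $\widetilde P(\phi)=Q(e^{-\lambda g}\phi)$, they hold for $\widetilde P$ and $G$:
\begin{equation}\label{eq:rel}
\begin{gathered}
\widetilde P(\partial_{z_i}\phi)=\lambda\widetilde P(\phi\,\partial_{z_i}G),\qquad
\partial_\lambda\widetilde P(\phi)=-\widetilde P(G\phi),\\
\partial_t\widetilde P(\phi)=\widetilde P(\partial_t\phi)-\lambda\widetilde P(\phi\,\partial_tG).
\end{gathered}
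\end{equation}

A monomial $\phi$ of large degree satisfies $t^a\phi=\sum\phi_i\partial_{z_i}W$, with homogeneous $\phi_i\in R[z]$. Then $[\phi\,dz]=t^{-a}\sum[\partial_{z_i}\phi_i\,dz]$, and the degree has dropped by $1$. By induction there is a constant $C'$, independent of $P$ and $\phi$, such that
\begin{equation}\label{eq:bound}
t^\beta\text{ occurs in }P_c(\phi)\ \Longrightarrow\ \beta\geq-C'c .
\end{equation}

\emph{Step 2: integration in $t$.} Define
$$\Lambda\big(t^\beta(\log t)^l\big)=\partial_\beta^l\Big[\Gamma\Big(\frac{\beta+1}A\Big)\lambda^{-(\beta+1)/A}\Big]$$
if $(\beta+1)/A$ is marked, and let $\Lambda$ vanish on the other monomials. The functional equation of $\Gamma$ gives
$$\Lambda(\partial_t\Psi)=\lambda\,\Lambda(At^{A-1}\Psi),\qquad\partial_\lambda\Lambda(\Psi)=-\Lambda(t^A\Psi).$$
Put $\Phi_P(\phi)=\sum_c\lambda^{-c}\Lambda(P_c(\phi))$. A term $\lambda^{-c}t^\beta$ gives a term of order $c+(\beta+1)/A$ in $\lambda^{-1}$, and this is at least $c(1-C'/A)$. For $A>2C'$ the sum therefore converges formally. By \eqref{eq:rel}, $\Phi_P$ satisfies \eqref{eq:osc} for $F_A$. Its part with orders congruent to $p$ modulo $\Z$ is an element $\Phi_{P,p}\in\Osc_p(F_A)$.

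\emph{Step 3: independence.} For a marked class $p$, let $\cP_p$ be the space of periods $P$ such that
$$P(\cH_\alpha)\subseteq t^{A(p-\alpha)}K[\log t]\qquad\text{for all }\alpha .$$
We claim that $P\mapsto\Phi_{P,p}$ is injective on $\cP_p$ when $A$ is large.

Fix monomials whose classes form a basis of $\cH_W$. If $P\neq0$, one of them, say $\phi$, has $P[\phi\,dz]\neq0$. Let $\alpha$ be the degree of $\phi\,dz$, and $\beta_0$ the least exponent of $t$ occurring in $P[\phi\,dz]$. The pair $(\alpha,\beta_0)$ lies in a finite set independent of $P$ and $A$, because the periods form a finite-dimensional space. Choose $i\in\N$ with
$$\alpha+(\beta_0+i+1)/A\equiv p\pmod\Z .$$
The term $c=\alpha$ of $\Phi_{P,p}(t^i\phi)$ has exactly this order. All other terms have $c\geq\alpha+1$. By \eqref{eq:bound} their order is at least $(\alpha+1)(1-C'/A)+(i+1)/A$, which is larger when $A>C'(\alpha+1)+\beta_0$. This proves the claim.

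\emph{Step 4: counting.} The space of periods is the direct sum of pieces indexed by pairs $(\alpha,\beta)$ modulo $\Z$. Such a piece consists of the periods which factor through $\cH_\alpha$ and take values in $t^\beta K[\log t]$. It belongs to $\cP_p$ when $Ap\equiv A\alpha+\beta$, and this holds for exactly $A-1$ marked classes $p$. Hence $\sum_p\dim\cP_p=(A-1)\mu$. By Lemma~\ref{lem:milnor} and Theorem~\ref{thm:mal}(1),
$$\sum_{p\text{ marked}}\big(\dim\Osc_p(F_A)-\dim\cP_p\big)\leq\mu_0 ,$$
and every term is non-negative by Step 3.

Let $p_0$ be unmarked. The terms for $p=p_0+i/A$, with $1\leq i\leq A-1$, are all equal. Indeed the numbers $e^{2\pi\sqrt{-1}\,p}$ are conjugate over $\Q$, and $\cP_p$ depends only on $Ap$ modulo $\Z$. If $A-1>\mu_0$, these terms must vanish. So for such $p$ every element of $\Osc_p(F_A)$ has the form $\Phi_{P,p}$.

\emph{Step 5: conclusion.} Step 4 applies to the class of $p=\gamma+b/A$. Suppose that $p\in\Exp(F_A)$. By Theorem~\ref{thm:mal}(2),
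$$p-i=c+(\beta+1)/A$$
for some $i\in\N$ and some $t^\beta$ occurring in some $P_c(\phi)$. If $c>\gamma$, the right side is at least $(\gamma+1/\delta)(1-C'/A)$, which exceeds $p$ for large $A$. So $c=\gamma$. Then $\beta\in\Exp([dz])$ by \eqref{eq:lead}, and $b-1=\beta+Ai$.
\end{proof}

\section{From a Calabi--Yau hypersurface to a singularity}\label{s:CY}

\subsection{The cone}

\subsubsection{} Let $X$ be of hypersurface type, birational to $Y=\{f=0\}$, with $f\in R[x_0,\dots,x_{n+1}]$ of degree $d=\sum w_i$. Choose a Laurent monomial $\rho$ of weight $1$. The open part of the affine cone where all $x_i\neq0$ is $\mathbb G_m\times U$, where $U=\{\rho=1\}$ is a dense open subset of $Y$. There
$$\frac{dx}{df}=\frac{d\rho}\rho\wedge\omega$$
for a form $\omega$ on $U$. Since $Y$ has quotient singularities, $\omega$ is regular on every smooth proper model. So it is a volume form on $X$.

The Griffiths--Steenbrink residue map identifies the part of $\cH_f$ of integral degree with the primitive cohomology of $Y$. It sends $[dx]$ to a non-zero constant multiple of $[\omega]$ \cite[Ch.~6]{Dim}. The cohomology groups of $X$ and $Y$ both inject into those of a common resolution. Hence
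\begin{equation}\label{eq:res}
\Exp([dx])=\Exp(X,\omega).
\end{equation}

\subsubsection{} Let $N$ be a common multiple of the multiplicities in the special fibre of an snc-model of $X$. An element $t\in\kappa[[\varpi]]$ of order $j\geq1$ defines an embedding $K\to\kappa((\varpi))$. We write $X_t$ for the base change of $X$, and $\ac(t)$ for the leading coefficient of $t$.

\begin{lemma}\label{lem:cone}
There is a constant $C$ such that the following hold for $\ord t=j\geq1$.
\begin{enumerate}
\item If $m$ runs over integers $\geq Cj$ forming a system of residues modulo $d$, then
$$\sum_m\LL^m\int_{\cO^\times}I_f(u\varpi^{-m},t)\,du=(1-\LL^{-1})\,\LL^{-n}\int_{X_t}\omega .$$
\item If $\ac(t)$ is a $\gcd(j,N)$-th power in $\kappa$, then $\int_{X_t}\omega$ is the base change of $v_j$ to $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{lem:stat}(1) to $W=f$, for which $\gamma=1$. The summand depends only on $m$ modulo $d$, so we may sum over $M-d<m\leq M$ with $M$ large. Put $\eta_m=\vol\{x\in B_0:\ord f(x,t)\geq m\}$. As in \eqref{eq:E}, the sum telescopes to
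$$\LL^M\eta_M-\LL^{M-d}\eta_{M-d}=\LL^M\vol\{x\in B_0\setminus B_1:\ord f(x,t)\geq M\}.$$
We evaluate this with the change of variables and Fubini theorems of \cite{CL}, for algebraically closed residue fields (\cite[\S16]{CL}). The order of $\grad f$ is bounded on $B_0\setminus B_1$. By Hensel's lemma, the last expression is the integral of $|dx/df|$ over $\{f=0\}\cap(B_0\setminus B_1)$. Each $\mathbb G_m$-orbit meets $B_0\setminus B_1$ in exactly one coset of $\cO^\times$. So we obtain $(1-\LL^{-1})\int_{U_t}|\omega|$. Finally $\int_{U_t}|\omega|=\LL^{-n}\int_{X_t}\omega$, since proper subvarieties have measure zero.

(2) Write $\ac(t)=c_1^Nc_2^j$. After changing the uniformizer $\varpi$ we have $t=c_1^N\varpi^j$. Thus $\int_{X_t}\omega$ is the $j$-th coefficient of the zeta function of $X$ over $\kappa((t))$, computed with the uniformizer $t/c_1^N$. The formula for this function on an snc-model holds over any residue field of characteristic zero (\cite{NS}, \cite[\S2.2]{LN}). It involves the uniformizer only through the normalized base changes of the model along its roots of order dividing $N$. These are the same for $t$ and for $t/c_1^N$.
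\end{proof}

\subsection{An auxiliary binomial}

\subsubsection{} For a divisor $e$ of $N$, put
$$D=ed+1,\qquad h=y_1^ey_2-t\,y_2^D,\qquad\beta=\frac{1-e}{eD}.$$
The polynomial $h$ is homogeneous of degree $D$ for the weights $(d,1)$, and the origin is its only critical point over $K$. In $\cH_h$ we have $[y_i\,\partial_{y_i}h\,dy]=[dy]$ for $i=1,2$. These two relations give
\begin{equation}\label{eq:beta}
t\nabla[dy]=[t\,y_2^D\,dy]=\beta\,[dy].
\end{equation}

\begin{lemma}\label{lem:binomial}
Let $\ord t=j$ be divisible by $e$, and let $m=j+1+Dk$ with $k\in\N$. Then
$$\int_{\cO^\times}I_h(u\varpi^{-m},t)\,du=(\LL-1)\,\LL^{-2-j/e-(d+1)k}\,\big[\{\xi:\xi^e=\ac(t)\}\big].$$
\end{lemma}

\begin{proof}
Write $t=c\varpi^j$. Rescale $y_1$ by $\varpi^{j/e+dk}$ and $y_2$ by $\varpi^k$. This produces the factor $\LL^{-j/e-(d+1)k}$. The phase becomes $u\varpi^{-1}(y_1^ey_2-cy_2^D)$, on a box containing $\cO^2$.

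Consider the part where $y_2\notin\cO$. For $v\in1+\fm$, the substitution $(y_1,y_2)\mapsto(v^{-1}y_1,v^ey_2)$ fixes the first monomial and multiplies the second by $v^{eD}$. So this part contributes $0$, by \eqref{eq:units}. Where $y_2\in\cO$ and $y_1\notin\cO$, translating $y_2$ by $\fm$ multiplies the integrand by a non-trivial character. So this part contributes $0$ as well.

As in \eqref{eq:E}, the integral over $\cO^\times\times\cO^2$ is $\LL^{-2}[\Gamma_0]-\LL^{-1}$, where $\Gamma_0$ is the plane curve $y_2(y_1^e-\ac(t)y_2^{ed})=0$. Its class is $\LL+(\LL-1)[\{\xi^e=\ac(t)\}]$.
\end{proof}

\subsection{Transfer of a pole}

\subsubsection{} We apply \S\ref{s:series} to $W=f(x,t)+h(y,t)$, with the weights $Dw_i$ for $x_i$ and $(d^2,d)$ for $(y_1,y_2)$. Then
$$\delta=dD,\qquad\gamma=1+\frac{d+1}D .$$

\begin{proposition}\label{prop:transfer}
Let $q\in\Pol(Z_{X,\omega})$. There is a divisor $e$ of $N$ with the following property. If $q+1+\beta\neq0$, then for all large primes $A$ the number
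$$p_A=\gamma+\frac{q+1+\beta}A$$
belongs to $\Pol(Z_{F_A})$, and $p_A\in\Exp(F_A)$ implies $q\in\Exp(X,\omega)$.
\end{proposition}

\begin{proof}
By \S\ref{p:rules}(c) there is $j_0$ such that $Nq$ belongs to the set $\Pol$ of $(v_{j_0+Ni})_i$. Put $e=\gcd(j_0,N)$. Changing $j_0$ within its class modulo $N$, we may assume that $NDq$ belongs to the set $\Pol$ of $(v_{j_0+NDi})_i$. Let $j\equiv j_0\pmod{ND}$, so that $\gcd(j,N)=e$.

We have $I_W=I_fI_h$. The first factor is invariant under $\tau\mapsto v^d\tau$ and the second under $\tau\mapsto v^D\tau$, for $v\in\cO^\times$. Since $(u,v)\mapsto(uv^{ed},uv^D)$ is an automorphism of $(\cO^\times)^2$,
$$(1-\LL^{-1})\int_{\cO^\times}I_W(u\tau,t)\,du=\int_{\cO^\times}I_f(u\tau,t)\,du\cdot\int_{\cO^\times}I_h(u\tau,t)\,du .$$

Let $m$ run over the integers $Aj+s$, with $2\leq s\leq\delta+1$, which are congruent to $j+1$ modulo $D$. They form a system of residues modulo $d$, and the set of values of $s$ does not depend on $j$. For large $A$, Lemmas~\ref{lem:cone}(1) and~\ref{lem:binomial} give
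$$\sum_m\LL^{m+\frac{(d+1)(m-j-1)}D}\,\Theta(m,j)=(\LL-1)\,\LL^{-n-2-j/e}\int_{\ord t=j}\big[\{\xi^e=\ac(t)\}\big]\Big(\int_{X_t}\omega\Big)dt .$$
The last integral is taken over the pairs $(t,\xi)$ with $\xi^e=\ac(t)$. They have total volume $(\LL-1)\LL^{-j-1}$, and on them $\int_{X_t}\omega=v_j$ by Lemma~\ref{lem:cone}(2). We obtain, in $\cM_\loc$,
\begin{equation}\label{eq:key}
(\LL-1)^2\,v_j=\sum_m\LL^{\,n+3+j+\frac je+m+\frac{(d+1)(m-j-1)}D}\;\Theta(m,j).
\end{equation}

For $m=Aj+s$ the exponent of $\LL$ is an affine function of $j$, with slope
$$A\gamma+1+\frac1e-\frac{d+1}D=A\gamma+1+\beta .$$
By Proposition~\ref{prop:poles} and \S\ref{p:rules}, we have $q=Ap-(A\gamma+1+\beta)$ for some $p\in\Pol(Z_{F_A})\cup\Sigma$. This $p$ is $p_A$. The numbers $p_A$ are pairwise distinct, so $p_A\notin\Sigma$ for large $A$. This proves the first assertion.

Suppose that $p_A\in\Exp(F_A)$. By Proposition~\ref{prop:exp}, $q+\beta\in\Exp([dx\,dy])$. Since $\cH_W=\cH_f\otimes\cH_h$, equation \eqref{eq:beta} shows that every period of $[dx\,dy]$ is $t^\beta$ times a period of $[dx]$. So $q\in\Exp([dx])$, and we conclude by \eqref{eq:res}.
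\end{proof}

\section{From a singularity to a Calabi--Yau hypersurface}\label{s:back}

\subsection{Construction}

\subsubsection{} Let $F$ be a polynomial in $\ell$ variables with an isolated critical point at $0$ and $F(0)=0$. Put
$$F^{(r)}=F+u_1v_1+\dots+u_rv_r,\qquad M=\ell+2r .$$
Take $r$ so large that $M>\mu(F)$ and $M\geq\deg F$. Let $H$ be the sum of $F^{(r)}$ and a general form of degree $M+1$ in its $M$ variables $z$. Since $F^{(r)}$ is $(\mu(F)+1)$-determined, $H$ is right equivalent to $F^{(r)}$ at $0$.

Let $\mathfrak X\subset\PP^M_R$ be the closure of $\{H=t\}$. By Bertini's theorem, its special fibre $\mathfrak X_0$ is smooth away from $0$ and transversal to the hyperplane at infinity. Its generic fibre $X_r$ is a smooth Calabi--Yau hypersurface. The form $\omega_r=dz/dH$ generates the relative dualizing sheaf of $\mathfrak X$.

\subsection{Transfer of a pole}

\begin{proposition}\label{prop:back}
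\begin{enumerate}
\item Let $p\in\Pol(Z_F)$ with $p\neq1$. Among any two consecutive large values of $r$, at least one satisfies $p+r-1\in\Pol(Z_{X_r,\omega_r})$.
\item Every monodromy eigenvalue of $X_r$ other than $1$ is a monodromy eigenvalue of $F$.
\item If $p\notin\Z$ and $p+r-1\in\Exp(X_r,\omega_r)$, then $p\in\Exp(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By the comparison theorem of Nicaise and Sebag \cite[\S9]{NS}, the $j$-th coefficient of $Z_{X_r,\omega_r}$ is $[\mathfrak X_0\setminus\{0\}]+\LL^{M-1}V_r(j)$, where
\begin{align*}
V_r(j)&=\LL^{j+1}\vol\{z\in\fm^M:F^{(r)}\equiv\varpi^j\bmod\varpi^{j+1}\}\\
&=\int_{\varpi^{-j-1}\cO}\psi(-\tau\varpi^j)\int_{\fm^M}\psi(\tau F^{(r)})\,dz\,d\tau .
\end{align*}
If $\ord\tau=-m\leq-2$, then $\int_{\fm^2}\psi(\tau uv)\,du\,dv=\LL^{-m}$. So the region $\ord\tau=-m$ contributes $\LL^{m-rm}E_F(m)$ for $2\leq m\leq j$. For $m=j+1$ it contributes $\LL^{-r(j+1)}S_j$, where $S_j$ does not depend on $r$. The remaining region does not depend on $j$. Hence, for $j\geq2$,
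$$U_r(j):=\LL^{rj}\big(V_r(j)-V_r(j-1)\big)=\LL^jE_F(j)+\LL^{-r}S_j-S_{j-1}.$$
It follows that $U_r-U_{r+1}=\LL^{-r-1}(\LL-1)S$. Thus $(\LL^jE_F(j))_j$ is an $\cM_\loc$-linear combination of shifts of $U_r$ and $U_{r+1}$. By \eqref{eq:EZ}, its set $\Pol$ contains $p-1$. So $p-1$ belongs to $\Pol(U_r)$ or to $\Pol(U_{r+1})$, which gives (1).

(2) The family is algebraic, so we may compute with complex fibres over a small disc. It is a submersion away from $0$. In the specialization sequence, the monodromy acts trivially on the homology of $\mathfrak X_0$. So every generalized eigenvector with eigenvalue different from $1$ comes from the Milnor fibre of $H$ at $0$. Now apply Theorem~\ref{thm:mal}(3).

(3) A non-integral power of $t$ in a period of $\omega_r$ comes from such a generalized eigenvector, hence from a vanishing cycle. By Theorem~\ref{thm:mal}(2), $p+r\in\Exp(F^{(r)})$. By Theorem~\ref{thm:mal}(3), $p\in\Exp(F)$.
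\end{proof}

\section{Proof of the theorem}\label{s:proof}

\subsection{The implications}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:loc}, each assertion is a statement about the sets $\Pol$. The implications (S)$\Rightarrow$(B), (P$'$)$\Rightarrow$(P) and (P$'$)$\Rightarrow$(G$'$)$\Rightarrow$(G) are immediate.

(B)$\Rightarrow$(P$'$). Let $X$ be of hypersurface type. The assertion does not depend on the volume form, so we use the form $\omega$ of \S\ref{s:CY}. Multiplying $f$ by $t$ divides $\omega$ by $t$. We may therefore assume that every $q\in\Pol(Z_{X,\omega})$ satisfies $q<-1$. Since $\beta\leq0$, we have $q+1+\beta\neq0$. By Proposition~\ref{prop:transfer} and (B),
$$p_A\in\Pol(Z_{F_A})\subseteq\Exp(F_A)$$
for a large prime $A$. The same proposition then gives $q\in\Exp(X,\omega)$.

(P)$\Rightarrow$(B). Let $p\in\Pol(Z_F)$, so that $p>0$. If $p$ is an integer, it lies in $\Exp(F)$. Otherwise apply Proposition~\ref{prop:back}(1), then (P) for $X_r$, and then Proposition~\ref{prop:back}(3).

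(G)$\Rightarrow$(M). The argument is the same, with Proposition~\ref{prop:back}(2) in the last step.
\end{proof}

\subsection{Further remarks}

\subsubsection{} We do not know whether (M) implies (G). The eigenvalues of $F_A$ involve all the graded pieces of $\cH_W$. It is the size of an exponent, and not its class modulo $\Z$, that singles out the periods of $\omega$ in Step 5 of Proposition~\ref{prop:exp}. The method also needs a homogeneous equation with an isolated singularity, so it does not treat arbitrary Calabi--Yau varieties.

\begin{example}
Consider the quartic surface of \cite{HN2,Pag}, defined by
$$f=x_0^2(x_1^2+x_2^2+x_3^2)+x_1^4+x_2^4+x_3^4+tx_0^4 .$$
Blowing up the node of the special fibre gives an snc-model with multiplicities $1$ and $2$. One finds $v_{2k+1}=v_1+(\LL+1)(1-\LL^{-k})$. So for $\cR=\cM$ the pole $q=\frac12$ is visible on the odd coefficients, and we can take $e=1$. Then $D=5$, $\beta=0$ and $\gamma=2$. For large primes $A$, the isolated singularity in seven variables
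$$F_A=f+y_1y_2-ty_2^5+g+t^A$$
has the pole $2+\frac3{2A}$. The matching exponent of $\omega$ is that of the period over the vanishing sphere of the node, which starts with $t^{1/2}$.
\end{example}

\end{document}
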